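\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GR}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Gluing groupoids along strata]{Collapse and the gluing of groupoids along strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebroid that is integrable on each stratum of an invariant stratification need not be integrable. We show that, if the stratification is tame and the open strata carry Hausdorff integrations, then gluing can fail only along a closed, non-compact one-parameter subgroup of an isotropy group. Thus it never fails at a point whose isotropy group has compact identity component, while it can fail for every non-compact connected Lie group. We also prove that a Lie algebroid that is integrable on every leaf is integrable near each leaf whose simply connected source fiber is compact.
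\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A singular Lie algebroid $A\to M$ often becomes simple once $M$ is cut into invariant pieces. It is then natural to integrate $A$ on each piece $S$ to a groupoid $\GR_S$, and to look for a smooth structure on the union $\GR=\cup\,\GR_S$. This method was introduced by Nistor \cite{N}, whose main theorem asserts that it always succeeds for an invariant stratification, provided that the source fibers (the $d$-fibers) of the $\GR_S$ are simply connected.

That statement is known to need a further hypothesis. To explain it, let $G_y$ be the isotropy group of $\GR$ at $y$, and let $\g_y\subset A_y$ be its Lie algebra. The group of \emph{periods} at $y$ is
$$
\Lambda_y=\{v\in\g_y:\ v\text{ is central and }\exp v=1\text{ in }G_y\}.
$$
We say that $\GR$ \emph{collapses at} $x$ if there are points $y_n\to x$ and non-zero periods $v_n\in\Lambda_{y_n}$ with $v_n\to0$. A limit of the vectors $v_n/|v_n|$, for such a sequence, is called a \emph{collapsing direction}; it lies in $\g_x$.

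For $d$-simply connected groupoids, the $\Lambda_y$ are the monodromy groups of Crainic and Fernandes \cite{CF}. Their theorem says that $A$ is integrable if, and only if, it is integrable on each leaf and there is no collapse. Benameur and Nistor \cite{BN} corrected the theorem of \cite{N} by adding the equivalent assumption that the exponential map be injective near the zero section. Collapse does occur. On $S^2\times\RR$, twist the bracket of $TS^2\oplus\RR$ by $t\omega$, where $\omega$ has area one. The periods at height $t$ are $t\ZZ$, so this algebroid is integrable on $\{t<0\}$, $\{t=0\}$, and $\{t>0\}$, but not on their union.

Both criteria require an estimate that is uniform across the strata, which is the very thing that a gluing theorem ought to provide. Our purpose is to find out when this estimate is automatic. By a stratification we mean a locally finite partition into submanifolds. We call it \emph{tame} if each point has arbitrarily small open neighborhoods that meet the union of the open strata in finitely many components. Subanalytic stratifications are tame, and so is the stratification of a manifold with corners by its open faces.

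\begin{theorem}\label{T1}
Let $M=\cup S$ be a tame $A$-invariant stratification, and let $\GR_S$ be a $d$-connected groupoid integrating $A|_S$. Assume that $\GR_S$ is Hausdorff if $S$ is open, and $d$-simply connected otherwise. Then exactly one of the following holds:

(a) $\GR=\cup\,\GR_S$ is a differentiable groupoid integrating $A$;

(b) at some point $x$ of a non-open stratum, some collapsing direction generates a closed subgroup of $G_x$ isomorphic to $\RR$.

Moreover, $\GR$ does not collapse at any point $x$ for which the identity component $G_x^0$ is compact. If $G_x^0$ is compact on all the non-open strata, then $A$ is integrable.
\end{theorem}

The last assertion has the form proposed in \cite{N}: no hypothesis relates the groupoids of two different strata. When the fibers are compact, we need neither a stratification nor a separation assumption.

\begin{theorem}\label{T2}
Suppose that $A$ is integrable on every leaf, and let $\GR$ be the union of the $d$-simply connected groupoids of the leaves. The set $M_c$ of points whose $d$-fiber is compact is open and invariant. Over $M_c$, $\GR$ is a Hausdorff differentiable groupoid integrating $A$, and $d$ is a locally trivial fibration.
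\end{theorem}

The hypotheses of these theorems are sharp in the following sense.

\begin{theorem}\label{T3}
(i) For every non-compact connected Lie group $G$, there is a non-integrable Lie algebroid as in Theorem \ref{T1}, with all $\GR_S$ Hausdorff and $d$-simply connected, such that $\GR$ collapses at a point $x$ with $G_x\simeq G$.

(ii) Theorem \ref{T1} fails if either tameness or the Hausdorff assumption is omitted, even when all isotropy groups are circles. In Theorem \ref{T2}, compactness of the fibers cannot be replaced by compactness of the isotropy groups.

(iii) There are Lie algebroids $A_\alpha$, $\alpha\in\RR$, on a manifold with three strata, whose restrictions to the strata have Hausdorff integrations and do not depend on $\alpha$, such that $A_\alpha$ is integrable if, and only if, $\alpha$ is badly approximable.
\end{theorem}

We do not decide in general whether collapse occurs in a non-compact direction. By (iii), the restrictions to the strata do not determine the answer.

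The closest earlier results that we know of are the following. Debord \cite{D} integrated all algebroids whose anchor is injective on a dense open set; these have no generic periods. Gualtieri and Li \cite{GL} glue integrations over open covers. Extending \cite{CF2}, Crainic and M\u arcu\c t \cite{CM} proved that a Poisson manifold is integrable near a leaf whose simply connected $d$-fiber $P$ is compact and satisfies $H^2(P;\RR)=0$. Theorem \ref{T2} applies to all Lie algebroids, and it replaces the condition on $H^2$ by the necessary condition that the leaves be integrable. For regular Poisson manifolds, the fact that discrete monodromy groups of full rank vary smoothly is used in \cite{MT}; see also \cite{CFM}.

Section \ref{S1} adapts the methods of \cite{N,CF} to our setting. The main new step is Proposition \ref{Harnack}, a Harnack-type inequality for the length of the shortest period. Its proof uses limits of lattices, as in the theory of collapsing Riemannian manifolds.

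\section{Basic concepts}\label{S1}

We follow the notation of \cite{N}. Manifolds may have corners, and the anchor $q:A\to TM$ is assumed to be tangent to all faces. The domain and range maps of a groupoid are $d$ and $r$, and $M$ is identified with the set of units. The manifold of arrows may be non-Hausdorff, but the fibers $\GR_y=d^{-1}(y)$ are Hausdorff manifolds without corners. Recall that an integrable algebroid has a unique $d$-simply connected integration, whose restriction to a leaf is the $d$-simply connected integration over that leaf.

\emph{In Sections \ref{S1} and \ref{S2}, $U\subset M$ is an open invariant set, possibly empty, and $\GR_U$ is a $d$-connected Hausdorff groupoid integrating $A|_U$. We assume that $A$ is integrable on every leaf $L$ outside $U$, and we let $\GR$ be the union of $\GR_U$ and of the $d$-simply connected groupoids $\GR_L$.}

Let $\xi=(\xi_t)_{0\le t\le1}$ be a compactly supported, time-dependent section of $A$. It defines a right invariant vector field on each $\GR_y$, whose time-one flow is a bijection $\exp(\xi)$ of $\GR$. A map $g:Z\to\GR$ from a manifold $Z$ will be called a \emph{plot} if, locally,
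$$
g(z)=\exp(\xi^z)\,y(z),
$$
where $y$ and $\xi$ depend smoothly on $z$ and the $\xi^z$ are supported in a fixed compact set. Then $d\circ g$ and $r\circ g$ are smooth. Concatenation and time reversal show that products and inverses of plots are plots.

Suppose that $s$ is a coordinate on $Z$ and that $y$ does not depend on $s$. Then the derivative $D_sg=(\pa_sg)g^{-1}\in A_{r(g)}$ is a smooth map $Z\to A$. Indeed, on each leaf, variation of parameters \cite[\S1.3]{CF} gives
$$
D_sg=\int_0^1\phi^{1,t}\big(\pa_s\xi_t(\sigma(t))\big)\,dt,
$$
where $\sigma$ is the trajectory of $q(\xi)$ starting at $y$, and $\phi$ is the flow of automorphisms of $A$ generated by $\xi$. The right hand side involves only $A$.

Fix $x\in M$ and a Euclidean norm on $E=A_x$. Choose compactly supported sections $X_v$, linear in $v\in E$, with $X_v(x)=v$. We use them to identify $A$ with $E\times V_0$ over a coordinate neighborhood $V_0$ of $x$. Put
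$$
e(v,y)=\exp(X_v)\,y,\qquad \theta(v,y)w=D_s\,e(v+sw,y)|_{s=0}.
$$
For $v\in\g_y$, $e(v,y)$ is the exponential of $v$ in $G_y$. Since $\theta(0,y)$ is the identity, there are a ball $B=\{|v|<\epsilon\}$ and a neighborhood $V$ of $x$ such that, for $(v,y)\in B\times V$, the path $r(e(tv,y))$, $0\le t\le1$, stays in a fixed compact subset of $V_0$, and $\theta(v,y):E\to E$ is invertible. Thus $e(\cdot,y):B\to\GR_y$ is a local diffeomorphism. In particular, two continuous lifts of a path through $e(\cdot,y)$ coincide if they agree at one point. We refer to this as \emph{unique lifting}.

The first lemma is the usual lower bound for periods of closed orbits \cite{Y}.

\begin{lemma}\label{small}
After shrinking $B$ and $V$, we have, for $(v,y)\in B\times V$, that $e(v,y)=y$ if, and only if, $v\in\Lambda_y$.
\end{lemma}

\begin{proof}
If $e(v,y)=y$, then $\sigma(t)=r(e(tv,y))$ is a closed curve. In coordinates, $\dot\sigma$ has mean zero and $|\ddot\sigma|\le c|v||\dot\sigma|$, with $c$ independent of $(v,y)$. Hence $\max|\dot\sigma|\le\max|\ddot\sigma|\le c|v|\max|\dot\sigma|$. If $c\epsilon<1$, then $\dot\sigma=0$, so $v\in\g_y$. On $\g_y$ we have $e^{\ad v}=1$ and, for $\epsilon$ small, $\|\ad v\|<1$. Therefore $\ad v=0$. The converse is clear.
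\end{proof}

Each $\Lambda_y$ is a discrete subgroup of $E$. For $y\in V$ we put
$$
\ell(y)=\min\big(\{\epsilon\}\cup\{|v|:\ 0\ne v\in\Lambda_y\}\big)>0 .
$$
Thus $\GR$ collapses at $x$ exactly when $\liminf_{y\to x}\ell(y)=0$.

\begin{lemma}\label{lift}
Let $g:[0,1]\times Z\to\GR$ be a plot with $d(g(s,z))=y(z)\in V$ and $g(0,z)=e(u_0(z),y(z))$, where $u_0:Z\to B$ is smooth. Let $Z_0$ be the set of $z$ for which $g(s,z)$ does not depend on $s$. Then, for $z$ in a neighborhood of $Z_0$, we have $g(s,z)=e(u(s,z),y(z))$, with $u$ smooth and $B$-valued, and $u(0,z)=u_0(z)$.
\end{lemma}

\begin{proof}
Near $[0,1]\times Z_0$, $b=D_sg$ is a smooth $E$-valued function, and it vanishes on $[0,1]\times Z_0$. The equation
$$
\pa_su=\theta(u,y(z))^{-1}b(s,z),\qquad u(0,z)=u_0(z),
$$
has a constant solution for $z\in Z_0$. It therefore has a solution on $[0,1]$, smooth in $z$, for $z$ near $Z_0$. Both $g(s,z)$ and $e(u(s,z),y(z))$ are integral curves of the right invariant vector field of $X_{b(s,z)}$, and they start at the same point.
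\end{proof}

The next lemma is the deformation argument of \cite[Lemma 6 and Proposition 2]{N}. It is where simple connectivity enters.

\begin{lemma}\label{persist}
Let $g$ be a plot with $g(z_0)=e(v_0,y_0)$, where $(v_0,y_0)\in B\times V$. Then $g(z)=e(u(z),d(g(z)))$ for $z$ near $z_0$, with $u$ smooth and $u(z_0)=v_0$.
\end{lemma}

\begin{proof}
If $y_0\in U$, then $g$ is a smooth map into $\GR_U$ near $z_0$, and $e$ is a local diffeomorphism at $(v_0,y_0)$, so the claim is clear.

Otherwise $\GR_{y_0}$ is simply connected. Write $g(z)=\exp(\xi^z)y(z)$. The integral curves of $X_{v_0}$ and $\xi^{z_0}$ starting at $y_0$ have the same end point. Join them by a smooth homotopy $h(s,t)$ with fixed ends, stationary for $s$ near $0$ and $1$. Using a partition of unity in $(s,t)$, choose compactly supported sections $\eta^s_t$, smooth in $(s,t)$, with
$$
\eta^s_t(r(h(s,t)))=D_th(s,t),\qquad \eta^0=X_{v_0},\qquad \eta^1=\xi^{z_0}.
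$$
The plot $\exp\big(\eta^s+s(\xi^z-\xi^{z_0})\big)y(z)$ equals $e(v_0,y(z))$ for $s=0$ and $g(z)$ for $s=1$. It is constant in $s$ for $z=z_0$. Now apply Lemma \ref{lift}.
\end{proof}

\begin{lemma}\label{usc}
Every $v_0\in\Lambda_{y_0}\cap B$, $y_0\in V$, extends to a smooth map $v$, defined near $y_0$, with $v(y)\in\Lambda_y$. In particular, $\ell$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Since $e(v_0,y_0)=e(0,y_0)$, Lemma \ref{persist} gives $e(v,y)=e(u(v,y),y)$ near $(v_0,y_0)$, with $u(v_0,y_0)=0$. The derivative $\pa_vu$ is invertible, because $e(\cdot,y_0)$ is a local diffeomorphism on $B$. Solve $u(v,y)=0$ for $v$, and use Lemma \ref{small}.
\end{proof}

We shall need the known gluing criterion \cite{BN,CF,N} also along paths, so we include a proof.

\begin{proposition}\label{atlas}
(i) Let $j:J\to M$ be smooth. Assume that the lengths of the non-zero periods at $j(s)$ are bounded below, locally in $s$. Then
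$$
j^*\GR=\{(s,g)\in J\times\GR:\ d(g)=j(s)\}
$$
is a possibly non-Hausdorff manifold, and the projection to $J$ is a submersion with fibers $\GR_{j(s)}$. If $\sigma$ is smooth and $g$ is a plot with $d\circ g=j\circ\sigma$, then $(\sigma,g)$ is a smooth map into $j^*\GR$.

(ii) Over an open invariant set $O$, $\GR$ is a differentiable groupoid integrating $A$ if, and only if, it collapses at no point of $O$.
\end{proposition}

\begin{proof}
(i) Let $x=j(s_0)$. By Lemma \ref{persist},
$$
\exp(X_{v'})^{-1}e(v,y)=e(u(v,v',y),y)
$$
near $(0,0,x)$, with $u(0,0,x)=0$. Since $u(v,0,x)=v$, the map $u(\cdot,v',y)$ is injective on a fixed small ball, for $(v',y)$ near $(0,x)$. Suppose that $e(v,y)=e(v',y)$, where $y=j(s)$, $s$ is near $s_0$, and $v,v'$ are small. Then $u(v,v',y)$ and $u(v',v',y)$ are periods shorter than $\ell(y)$. Both vanish, so $v=v'$.

Consequently, the maps $(v,s)\mapsto(s,\exp(\xi)e(v,j(s)))$ are injective near $(0,s_0)$. As $s_0$ and $\xi$ vary, their images cover $j^*\GR$, because the fibers are connected. Lemma \ref{persist}, applied to $\exp(\xi)^{-1}g$, shows that the inverse image of such a chart under $(\sigma,g)$ is open, and that $(\sigma,g)$ is smooth in the chart. The charts are themselves of the form $(\sigma,g)$, so they form an atlas.

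(ii) If there is no collapse, apply (i) to the inclusion of $O$. The structural maps are smooth, since products and inverses of plots are plots. The charts with $\xi=0$ identify the Lie algebroid of $\GR$ with $A$ as a vector bundle, and the brackets and anchors agree on every leaf. Conversely, in a differentiable groupoid $e$ is injective near $(0,x)$, which excludes collapse at $x$.
\end{proof}

\section{A gluing theorem}\label{S2}

An element $v$ of the Lie algebra of a Lie group is called \emph{compact} if $\exp(\RR v)$ is relatively compact. Otherwise $\exp(\RR v)$ is a closed subgroup isomorphic to $\RR$.

We use the Cartan--Iwasawa--Malcev theorem in the following form \cite[Ch.~XV, Theorem 3.1]{H}. Every compact subgroup of a connected Lie group $G$ lies in a maximal one, $K$. The group $K$ is connected, and there are a representation $\mathfrak p$ of $K$ and a diffeomorphism $K\times\mathfrak p\to G$ that extends the inclusion of $K$ and is equivariant for conjugation by $K$.

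\begin{lemma}\label{orbit}
Let $G$ be a connected Lie group, $C$ its largest central torus, and $\cc\subset\g$ their Lie algebras. Let $Q$ be the adjoint orbit of an element $\lambda$ with $\exp\lambda=1$. Then:

(i) $Q$ is a closed submanifold of $\g$, and it is open in $\exp^{-1}(1)$;

(ii) $Q$ is simply connected;

(iii) the projection $Q\to\g/\cc$ is proper.
\end{lemma}

\begin{proof}
(i) Since $e^{\ad\lambda}=1$, we have $\g=[\lambda,\g]\oplus\mathfrak h$, where $\mathfrak h=\ker\ad\lambda$. The map $(a,h)\mapsto\Ad(\exp a)(\lambda+h)$ on this direct sum is a local diffeomorphism at $0$. Also, $\exp(\lambda+h)=\exp h\neq1$ for small $h\ne0$ in $\mathfrak h$. Hence, near $\lambda$, the closed set $\exp^{-1}(1)$ is a submanifold contained in $Q$. The same applies to every orbit in $\exp^{-1}(1)$, which proves (i).

(ii) Choose $K$ containing the torus $T=\exp(\RR\lambda)$. The stabilizer $H$ of $\lambda$ is the centralizer of $T$, so $H\simeq Z_K(T)\times\mathfrak p^T$. The group $Z_K(T)$ is connected and contains a maximal torus of $K$. Therefore $H$ is connected and $\pi_1(H)\to\pi_1(G)$ is onto. Thus $Q=G/H$ is simply connected.

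(iii) The image $\bar Q$ of $Q$ is an orbit of the same kind for $G/C$. Since $[\lambda,\g]\cap\cc=0$, the equivariant map $Q\to\bar Q$ is a covering. By (ii) and (i), applied to $G/C$, it is a diffeomorphism onto a closed submanifold.
\end{proof}

We return to the point $x$. From now on $G=G_x^0$ and $\g=\g_x$. We first extend Lemma \ref{persist} from a point to an orbit.

\begin{lemma}\label{global}
Let $Q\subset\g$ be as in Lemma \ref{orbit}, and let $Q_0\subset Q$ be compact. There is a smooth $B$-valued map $u$, defined near $Q_0\times\{x\}$ in $E\times V$ and vanishing on $Q_0\times\{x\}$, such that
\begin{equation}\label{eq.u}
e(v,y)=e(u(v,y),y).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\in Q$, let $\mathcal S_\lambda$ be the set of germs at $(\lambda,x)$ of solutions of \eqref{eq.u} with $u(\lambda,x)=0$. It is non-empty by Lemma \ref{persist}. By unique lifting, such a germ vanishes on $Q\times\{x\}$ near $(\lambda,x)$. Hence the $\mathcal S_\lambda$ are the stalks of a sheaf on $Q$.

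Let $\Delta\subset Q$ be a closed ball in a submanifold chart for $Q\subset E$, and let $\lambda\in\Delta$ and $u\in\mathcal S_\lambda$. For $v\in E$ near $\Delta$, let $v_s$ be the segment from $\lambda$ to $v$ in this chart. The plot $e(v_s,y)$ is constant in $s$ when $(v,y)\in\Delta\times\{x\}$. Apply Lemma \ref{lift} to it, with initial value $u(\lambda,y)$. At $s=1$ we obtain a solution of \eqref{eq.u} near $\Delta\times\{x\}$ that vanishes on $\Delta\times\{x\}$. By unique lifting, it extends $u$, and it is the only such germ along $\Delta\times\{x\}$.

The sheaf is therefore locally constant. Since $Q$ is simply connected, it has a global section. Along the compact set $Q_0\times\{x\}$, this section is represented by a map defined on a neighborhood.
\end{proof}

The closed subgroups of $E$ form a compact metrizable space for the Chabauty topology, that is, for Hausdorff convergence on bounded sets. Let $\mathcal L$ be the set of all limits of sequences $\Lambda_{y_n}$ with $y_n\to x$. It is closed. Each $\Lambda\in\mathcal L$ consists of commuting elements of $\g$. Its identity component $\Lambda^0$ is a linear subspace that contains all sufficiently short elements of $\Lambda$.

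\begin{lemma}\label{limits}
Let $\Lambda\in\mathcal L$.

(i) If $\lambda\in\Lambda$, $w\in\g\cap B$, and $\exp\lambda=\exp w$, then $w\in\Lambda$.

(ii) If all collapsing directions at $x$ are compact, then $\exp\Lambda^0$ is a torus with Lie algebra $\Lambda^0$.
\end{lemma}

\begin{proof}
(i) Let $\lambda_n\in\Lambda_{y_n}$ tend to $\lambda$. By Lemma \ref{persist}, \eqref{eq.u} has a solution near $(\lambda,x)$ with $u(\lambda,x)=w$. By Lemma \ref{small}, the vectors $u(\lambda_n,y_n)$ are periods, and they tend to $w$.

(ii) If $w\in\Lambda^0$ is a unit vector, then each $w/k$ is a limit of periods. A diagonal argument shows that $w$ is a collapsing direction. Hence the closure of the abelian group $\exp\Lambda^0$ is a torus. By (i), every short vector in the Lie algebra of this torus is a limit of elements of $\Lambda$. This Lie algebra is therefore equal to $\Lambda^0$.
\end{proof}

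\begin{definition}
A smooth path $\gamma:[0,1]\to V$ is called \emph{good} if $\ell\circ\gamma$ is bounded away from zero and the manifold $\gamma^*\GR$ is Hausdorff.
\end{definition}

For a good path, the set
$$
\Pi_\gamma=\{(v,s)\in B\times[0,1]:\ v\in\Lambda_{\gamma(s)}\}
$$
is the inverse image of the unit section under the local diffeomorphism $(v,s)\mapsto(s,e(v,\gamma(s)))$. It is thus closed in $B\times[0,1]$, and its projection to $[0,1]$ is a local homeomorphism. Consequently, each $v\in\Lambda_{\gamma(0)}\cap B$ has a unique \emph{continuation} $v(s)\in\Lambda_{\gamma(s)}$, which exists for as long as it stays in a compact subset of $B$. A continuation that vanishes for one value of $s$ vanishes identically.

\begin{proposition}\label{Harnack}
Suppose that all collapsing directions at $x$ are compact. Then there are a neighborhood $V'\subset V$ of $x$ and a constant $c\ge1$ such that
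$$
\ell(\gamma(1))\le c\,\ell(\gamma(0))
$$
for every good path $\gamma$ in $V'$.
\end{proposition}

\begin{proof}
Otherwise there are good paths $\gamma_n$, tending uniformly to $x$, with
\begin{equation}\label{eq.bad}
\ell(\gamma_n(1))>n\,\ell(y_n),\qquad y_n:=\gamma_n(0).
\end{equation}
In particular, $\ell(y_n)\to0$. We pass to subsequences freely.

\smallskip
\emph{Step 1: the short periods fill a torus.}
We may assume that the first $k\geq1$ successive minima of $\Lambda_{y_n}$ tend to zero, and that the others, if any, are at least $c_0>0$. Let $W_n$ be the span of independent periods realizing the first $k$ minima, and put $\Gamma_n=\Lambda_{y_n}\cap W_n$. For large $n$, the lattice $\Gamma_n$ contains all periods shorter than $c_0$. By Mahler's lemma \cite[Ch.~V, Lemma 8]{C}, it has a basis $b_n^1,\dots,b_n^k$ whose lengths are at most $k$ times the $k$-th minimum, and hence tend to zero.

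We may assume that $W_n\to W$ and $\Lambda_{y_n}\to\Lambda$. Then $\Gamma_n\to W$ and $W=\Lambda^0$. By Lemma \ref{limits}(ii), $W$ has a basis $\lambda^1,\dots,\lambda^k$ with $\exp\lambda^i=1$. Let $Q^i$ be the adjoint orbit of $\lambda^i$.

Fix $R>\max|\lambda^i|$. Let $u^i$ be given by Lemma \ref{global} for $Q_0^i=Q^i\cap\{|v|\le R\}$. We claim that there are $\lambda^i_n\in\Gamma_n$ with
\begin{equation}\label{eq.start}
\lambda^i_n\to\lambda^i,\qquad u^i(\lambda^i_n,y_n)=0 .
\end{equation}
Take any $\tilde\lambda_n\in\Gamma_n$ tending to $\lambda^i$. Then $\mu_n=u^i(\tilde\lambda_n,y_n)$ is a period and tends to zero, so $\mu_n\in\Gamma_n$ for large $n$. The paths $u^i(\tilde\lambda_n-t\mu_n,y_n)$ and $(1-t)\mu_n$ both lift $\exp(-t\mu_n)\in G_{y_n}$, and they agree at $t=0$. They therefore agree at $t=1$, and we can take $\lambda_n^i=\tilde\lambda_n-\mu_n$.

\smallskip
\emph{Step 2: continuation expands this lattice.}
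Continue the $b_n^j$ along $\gamma_n$, and define linear maps $\Phi_n(s):W_n\to E$ by $\Phi_n(s)b_n^j=b_n^j(s)$. They send $\Gamma_n$ into $\Lambda_{\gamma_n(s)}$. Put $\lambda_n^i(s)=\Phi_n(s)\lambda_n^i$.

As long as $\max_i|\lambda^i_n(s)|\le R$, we have $\|\Phi_n(s)\|\le c_1R$, with $c_1$ independent of $n$, because the $\lambda^i_n$ converge to a basis of $W$. In this range the $b_n^j(s)$ tend to zero uniformly, so the continuation does not break off.

Suppose that the bound held on all of $[0,1]$. Let $\nu_n\in\Gamma_n$ be a shortest non-zero period at $y_n$. Then $\Phi_n(s)\nu_n$ is its continuation, so $\Phi_n(1)\nu_n\neq0$. This gives $\ell(\gamma_n(1))\le c_1R\,\ell(y_n)$, which contradicts \eqref{eq.bad} for large $n$. Hence there is a first time $s_n$ at which
$$
\max_i|\lambda_n^i(s_n)|=R .
$$

\smallskip
\emph{Step 3: the conjugacy classes are preserved.}
We show that every limit point of $\lambda_n^i(s_n)$ lies in $Q^i$. By Lemma \ref{orbit}(i), for small $\delta>0$ the compact set
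$$
\Delta=\{v\in E:\ |v|\le R,\ \dist(v,Q^i_0)\le\delta\}
$$
meets $\exp^{-1}(1)\subset\g$ only in $Q_0^i$. We may also assume that $u^i$ is defined near $\Delta\times\{x\}$. Let $s_n'\le s_n$ be maximal with $\lambda^i_n([0,s_n'])\subset\Delta$.

For large $n$, $u^i(\lambda_n^i(s),\gamma_n(s))$ is defined for $s\le s'_n$. By \eqref{eq.u} and Lemma \ref{small}, it describes a continuous path in $\Pi_{\gamma_n}$. It starts at zero by \eqref{eq.start}, so it vanishes identically. Thus any limit point $\lambda'$ of $\lambda^i_n(s_n')$ lies in $\Delta\cap\g$ and satisfies $u^i(\lambda',x)=0$. It follows that $\exp\lambda'=1$, and so $\lambda'\in Q^i_0$. If $s_n'<s_n$, then $\lambda_n^i(s_n')$ is at distance $\delta$ from $Q_0^i$. Therefore $s_n'=s_n$ for large $n$, which proves the claim.

Now let $\Lambda_R\in\mathcal L$ be a limit of the $\Lambda_{\gamma_n(s_n)}$. Each $\lambda_n^i(s_n)$ is a real linear combination of the periods $b^j_n(s_n)$, and these tend to zero. We conclude that there are an index $i$ and a vector $\lambda_R$ with
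\begin{equation}\label{eq.R}
\lambda_R\in Q^i,\qquad|\lambda_R|=R,\qquad\RR\lambda_R\subset\Lambda_R .
\end{equation}

\smallskip
\emph{Step 4: a non-compact direction appears.}
Let $R\to\infty$ along a sequence for which $i$ is constant and $\Lambda_R\to\Lambda'\in\mathcal L$. Choose a linear complement $\mathfrak m$ to $\cc$ in $\g$. By Lemma \ref{orbit}(iii), we can write
$$
\lambda_R=a_R(m_R+z_R),\qquad m_R\in\mathfrak m,\quad|m_R|=1,\quad z_R\in\cc,\quad a_R\to\infty .
$$
We may assume that $m_R\to m$. The spectrum of $\ad\lambda_R$ does not depend on $R$, and $\ad m_R=a_R^{-1}\ad\lambda_R$. Hence $\ad m$ is nilpotent.

The $z_R$ may be unbounded, so we reduce them in the torus $C$. Choose $\delta<\epsilon/2$ such that all elements of $\Lambda'$ of length at most $2\delta$ lie in $(\Lambda')^0$. By the pigeonhole principle, there is an $N$ such that every element of $C$ has a power, with exponent between $1$ and $N$, of the form $\exp z'$ with $z'\in\cc$ and $|z'|\le\delta$. Applying this to $\exp(\delta z_R/N)$, we find $t_R\in[\delta/N,\delta]$ and $z_R'\in\cc$ such that
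$$
\exp\big(t_R(m_R+z_R)\big)=\exp(t_Rm_R+z_R'),\qquad |z'_R|\le\delta.
$$
By \eqref{eq.R} and Lemma \ref{limits}(i), $t_Rm_R+z'_R\in\Lambda_R$. In the limit we obtain
$$
w=tm+z'\in(\Lambda')^0,\qquad t>0,\quad z'\in\cc .
$$
By Lemma \ref{limits}(ii), $w$ is compact, so $\ad w$ is semisimple. It is also nilpotent, and hence zero. The closure of $\exp(\RR w)$ is then a central torus of $G$, so $w\in\cc$. This is impossible, since $t>0$ and $m\in\mathfrak m$ is a unit vector.
\end{proof}

We can now prove the gluing theorem, in a slightly more precise form.

\begin{theorem}\label{T4}
Assume that $U$ is dense, and that $x$ has arbitrarily small open neighborhoods $O$ for which $O\cap U$ has finitely many components. If $\GR$ collapses at $x$, then some collapsing direction at $x$ is not compact.
\end{theorem}

\begin{proof}
Suppose that all collapsing directions at $x$ are compact. Take $V'$ as in Proposition \ref{Harnack}, and take $O\subset V'$. Every smooth path in $O\cap U$ is good, because $\GR_U$ is a Hausdorff differentiable groupoid. Hence $\ell$ is bounded away from zero on each component of $O\cap U$, and so on $O\cap U$. Since $U$ is dense and $\ell$ is upper semicontinuous, the same bound holds on $O$. Thus $\GR$ does not collapse at $x$.
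\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U$ be the union of the open strata. It is dense, and there is no collapse at its points. By Proposition \ref{atlas}(ii), (a) fails exactly when $\GR$ collapses at some $x\notin U$. By Theorem \ref{T4}, this is equivalent to (b). If $G_x^0$ is compact, then every element of $\g_x$ is compact, and the remaining assertions follow.
\end{proof}

The following consequences involve no periods.

\begin{corollary}
In the setting of Theorem \ref{T1}, suppose that, for each $x$ in a non-open stratum, every vector of $\g_x$ that is a limit of central elements of algebras $\g_y$, with $y$ in the open strata, is compact. Then $\GR$ is a differentiable groupoid integrating $A$.
\end{corollary}

\begin{proof}
By Lemma \ref{usc}, every collapsing direction is such a limit.
\end{proof}

\begin{corollary}
Proper, Hausdorff, $d$-simply connected groupoids that integrate $A$ on the strata of a tame invariant stratification always glue to a differentiable groupoid integrating $A$.
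\end{corollary}

\begin{proof}
The isotropy groups of a proper groupoid are compact.
\end{proof}

\section{Applications to compact fibers}

In this section $A$ is integrable on every leaf and $U=\emptyset$, so that all fibers $\GR_y$ are simply connected.

\begin{lemma}\label{open}
The set $M_c$ of points $y$ for which $\GR_y$ is compact is open and invariant.
\end{lemma}

\begin{proof}
Right translations identify the fibers over a leaf, so $M_c$ is invariant. Let $x\in M_c$, and let $B'$ be an open ball around $0$ with closure in $B$. Choose finitely many $\xi_a$ such that the sets $\exp(\xi_a)e(B',x)$ cover $\GR_x$. Lemma \ref{persist} and the compactness of $\overline{B'}$ show that, for $y$ near $x$,
$$
\bigcup_a\exp(\xi_a)e(\overline{B'},y)\subset\bigcup_a\exp(\xi_a)e(B',y).
$$
The two sides are then equal. They form a non-empty, compact, open subset of the connected manifold $\GR_y$, which is therefore compact.
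\end{proof}

Next we need Reeb stability without a separation assumption.

\begin{lemma}\label{Reeb}
Let $X\to J$ be a submersion from a possibly non-Hausdorff manifold to a Hausdorff one. If its fibers are Hausdorff, compact, connected, and simply connected, then it is locally trivial. In particular, $X$ is Hausdorff.
\end{lemma}

\begin{proof}
Let $F$ be the fiber over the origin of a coordinate system $(s_i)$ on $J$. Cover $F$ by finitely many product charts $O_a\times J'$. Take a partition of unity $\chi_a$ on $F$ subordinate to the $O_a$, and extend $\chi_a$ to its chart independently of $s$. Near $g\in F$, lift $\pa_{s_i}$ to
$$
\zeta_i=\sum\chi_a\,\pa^{(a)}_{s_i}\Big/\sum\chi_a ,
$$
where $\pa^{(a)}_{s_i}$ is taken in the $a$-th chart, and the sums run over those $a$ with $g\in\supp\chi_a$. The germs of these vector fields are compatible along $F$.

The time-one flows of the fields $\sum s_i\zeta_i$ thus define a germ, along $F\times\{0\}$, of a local diffeomorphism $F\times J\to X$ over $J$. Since $F$ is compact and $F\times J$ is Hausdorff, this germ is represented on some $F\times J''$. On each fiber the resulting map is a covering, and hence a diffeomorphism.
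\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{atlas}(ii) and Lemmas \ref{open} and \ref{Reeb}, it is enough to show that $\GR$ does not collapse at a point $x\in M_c$.

The group $G_x$ is closed in $\GR_x$, hence compact, so Proposition \ref{Harnack} applies. We may take $V'$ connected, open, and contained in $M_c$. By Lemma \ref{Reeb}, a smooth path in $V'$ is good as soon as $\ell$ is bounded away from zero on it. We show that this is the case for every smooth path $\gamma$ in $V'$.

The function $f=\ell\circ\gamma$ is positive and upper semicontinuous. Let $\Sigma\subset[0,1]$ be the closed set of points near which $f$ is not bounded away from zero, and suppose that $\Sigma\neq\emptyset$. Let $I$ be a component of $[0,1]\setminus\Sigma$, and let $a\in\Sigma$ be an end point of $I$.

The restrictions of $\gamma$ to compact subintervals of $I$ are good, so $f(s)\le cf(s')$ for all $s,s'\in I$. Hence $f$ is bounded away from zero on $I\cup\{a\}$. The restrictions of $\gamma$ to compact subintervals of $I\cup\{a\}$ are therefore good as well, and
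\begin{equation}\label{eq.end}
f(a)\le c\,f(s),\qquad s\in I .
\end{equation}

The closed sets $\Sigma\cap\{f\ge1/m\}$, $m\geq1$, cover $\Sigma$. By Baire's theorem, there are an $m$ and an interval $J$, open in $[0,1]$ and meeting $\Sigma$, such that $f\ge1/m$ on $J\cap\Sigma$. Each point of $J\setminus\Sigma$ lies in a component $I$ that has an end point in $J\cap\Sigma$. By \eqref{eq.end}, $f\ge1/(cm)$ on all of $J$. This contradicts $J\cap\Sigma\neq\emptyset$.

Thus $\Sigma$ is empty, and all smooth paths in $V'$ are good. Proposition \ref{Harnack} now gives $\ell(y)\ge\ell(x)/c$ for all $y\in V'$.
\end{proof}

For a Poisson manifold and $A=T^*M$, the fiber $\GR_x$ is the Poisson homotopy bundle of the leaf through $x$. It is smooth exactly when $A$ is integrable on that leaf. Crainic and M\u arcu\c t \cite{CM} prove that, if this bundle is smooth and compact and the leaf has a Hausdorff integrable neighborhood, then the Poisson structure is isomorphic to its first order model around the leaf. Applying Theorem \ref{T2} to the union of the leaves that meet a small neighborhood of $x$, we obtain the following.

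\begin{corollary}
Suppose that the Poisson homotopy bundles are smooth at all points near $x$, and that the one at $x$ is compact. Then the Poisson structure is isomorphic to its first order model around the leaf through $x$.
\end{corollary}

\section{Examples}

We now prove Theorem \ref{T3}. By Proposition \ref{atlas}(ii), an algebroid is not integrable if the union of its $d$-simply connected groupoids collapses somewhere. We begin with a lemma on Lie groups.

\begin{lemma}\label{cone}
Let $G$ be a non-compact connected Lie group. There are an ideal $\mathfrak a\subset\g$ and a smooth $\Ad$-invariant function $f\geq0$ on $\mathfrak a$ such that $\Omega=\{f>0\}$ is a non-empty semialgebraic cone not containing $0$, and $\exp(tp)\to\infty$ in $G$ as $|t|\to\infty$, locally uniformly in $p\in\Omega$.
\end{lemma}

\begin{proof}
Suppose first that some $\ad p$ has an eigenvalue outside $i\RR$. Let $\mathfrak a=\g$, and let $\Omega$ be the set of all such $p$. For $f$ take a smooth function of the characteristic polynomial of $\ad p$ that is positive exactly when this polynomial has a root outside $i\RR$. For $p\in\Omega$, the spectral radius of $\Ad\exp(tp)$ or of its inverse grows exponentially, locally uniformly in $p$.

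Suppose now that all eigenvalues are imaginary. Then the quotient of $G/C$ by its radical is compact, so this radical is non-trivial. The last non-trivial term of its closed derived series is a closed, connected, abelian, normal subgroup of $G/C$. The maximal torus of this subgroup lifts to a normal, hence central, torus of $G$, and is therefore trivial. So the subgroup is a vector group.

Let $\mathfrak n$ be a minimal non-zero invariant subspace of it. The image of $\g$ in $\mathfrak{gl}(\mathfrak n)$ is irreducible, so it is reductive and its center acts semisimply. As all eigenvalues are imaginary, $G$ preserves a Euclidean norm on $\mathfrak n$. Let $\mathfrak a$ be the inverse image of $\mathfrak n$ in $\g$, and put $f(p)=|p\bmod\cc|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Embed a maximal compact subgroup $K$ of $G$ in some $SU(n)$. The principal $G$-bundle $P=SU(n)\times_KG$ is homotopy equivalent to $SU(n)$, so it is simply connected. With $\mathfrak a$ and $f$ as in Lemma \ref{cone}, consider the Hausdorff groupoid $\mathcal H=(P\times P\times\mathfrak a)/G$ on $N=(P\times\mathfrak a)/G$. Its $d$-fibers are copies of $P$, and its isotropy group at $[z,p]$ is the stabilizer of $p$. The formula $\zeta([z,p])=f(p)p$ defines a central section of $A(\mathcal H)$ with zero anchor.

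Let $\mathcal K$ be the gauge groupoid of the Hopf bundle $S^3\to S^2$, and let $\kappa$ be a non-zero central section of $A(\mathcal K)$ with $\exp\kappa=1$. On $M=N\times S^2$, put
$$
A=\big(A(\mathcal H)\times A(\mathcal K)\big)\big/\RR(\zeta-\kappa).
$$
Stratify $\mathfrak a$ by $\Omega$, the interior of its complement, and the pieces of $\pa\Omega$ obtained by repeatedly removing the top-dimensional smooth part. These sets are $G$-invariant and semialgebraic, so they induce a tame $A$-invariant stratification of $M$.

On the strata where $f=0$, the algebroid $A$ is integrated by the restriction of $\mathcal H\times(S^2\times S^2)$. Its isotropy group at $p=0$ is $G$. Over $\Omega$, the group $\RR$ acts on $\mathcal H\times\mathcal K$ by multiplication by $\exp t(\zeta-\kappa)$. This action is proper by Lemma \ref{cone}, and hence free. The quotient is a Hausdorff groupoid integrating $A$, with simply connected $d$-fibers $(P\times S^3)/\RR$.

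In this quotient $\exp\zeta=\exp\kappa=1$. Thus $\zeta$ defines a non-zero period, and it tends to zero as $p\to0$ in $\Omega$. So $\GR$ collapses at every point with $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Remove from $\RR^3$ the points $(n,0,0)$, $n=0,1,2,\dots$. On the complement $X$, choose a closed $2$-form $\omega$ with integral $2^{-n}$ over a small sphere around $(n,0,0)$. The sets $X_n=X\cap\{z_1<n+\frac12\}$ are simply connected, and the periods of $\omega$ on $X_n$ are $2^{-n}\ZZ$. Let $I_n=(\frac1{n+1},\frac1n)$, and put
$$
M=(X_0\times\RR)\cup\bigcup_{n\ge1}(X_n\times I_n).
$$
Let $\mathcal F$ be the foliation of $M$ by the level sets of the last coordinate $t$. Let $A=T\mathcal F\oplus\RR$, with the bracket twisted by $\omega$.

The monodromy groups of $A$ are the groups of periods of $\omega$ on the leaves \cite{CF}. They are $2^{-n}\ZZ$ for $t\in I_n$, and $\ZZ$ otherwise. Thus all leaves are integrable, all isotropy groups are circles, and collapse occurs exactly at $t=0$. This proves the assertion about Theorem \ref{T2}.

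The stratification by the sign of $t$ is tame, and $A$ is integrable on each stratum. Hence the Hausdorff assumption cannot be omitted. Now stratify $M$ instead by $\{t=0\}$, the union of the levels $\{t=1/n\}$, and the remaining open set. Each component of each stratum carries a Hausdorff, $d$-simply connected integration, namely a gauge groupoid or its product with an interval. Hence tameness cannot be omitted.
\end{proof}

The last example rests on Dani's correspondence between badly approximable numbers and bounded orbits of lattices \cite{Da}. Recall that $\alpha$ is \emph{badly approximable} if $|n|\,|m+\alpha n|$ is bounded away from zero for $m,n\in\ZZ$, $n\ne0$.

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Let $M=S^2\times S^2\times\RR$, stratified by the sign of the last coordinate $t$. The Atiyah algebroid of the torus bundle $S^3\times S^3\times\RR\to M$ is $TM\oplus\RR c_1\oplus\RR c_2$. The constant sections $c_i$ are central, and the bracket of vector fields is twisted by $\omega_1c_1+\omega_2c_2$, where the $\omega_i$ are the unit area forms of the two spheres. The periods are $\ZZ c_1+\ZZ c_2$.

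Let $A_\alpha$ be the vector bundle whose sections are generated by the $tY$, with $Y$ a vector field on $M$, together with
$$
f_1=tc_1,\qquad f_2=t^{-1}(c_2-\alpha c_1).
$$
This module is closed under the bracket, because
$$
[tY,f_1]=Y(t)f_1,\quad [tY,f_2]=-Y(t)f_2,\quad t^2c_1=tf_1,\quad t^2c_2=t^3f_2+\alpha tf_1 .
$$
For $t\neq0$, $A_\alpha$ is the Atiyah algebroid, which is integrated by the Hausdorff, $d$-simply connected gauge groupoid. At $t=0$, it is a bundle of Lie algebras $\RR^6\rtimes\RR$ that does not depend on $\alpha$. It is integrated by the corresponding bundle of simply connected groups, which has no non-zero periods.

For $t\ne0$, the periods are
$$
mc_1+nc_2=t^{-1}(m+\alpha n)f_1+tn\,f_2 ,\qquad m,n\in\ZZ.
$$
We measure them by the larger of the absolute values of the two coefficients. If $n=0$, $m\neq0$, and $|t|\le1$, the length is at least $1$. If $n\ne0$, it is at least $(|n|\,|m+\alpha n|)^{1/2}$. So there is no collapse if $\alpha$ is badly approximable, and $A_\alpha$ is then integrable by Proposition \ref{atlas}.

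Otherwise, for every $\delta>0$ there are $m$ and $n\neq0$ with $|n|\,|m+\alpha n|<\delta^2$. At $t=\delta/|n|$, the corresponding period has length at most $\delta$. Hence there is collapse at $t=0$, and $A_\alpha$ is not integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M.-T. Benameur and V. Nistor, \emph{Homology of algebras of families of pseudodifferential operators}, J. Funct. Anal. \textbf{205} (2003), 1--36; see Theorem 10 of arXiv:math/0201198.

\bibitem{C} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{CF} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. \textbf{157} (2003), 575--620.

\bibitem{CF2} M. Crainic and R. L. Fernandes, \emph{A geometric approach to Conn's linearization theorem}, Ann. of Math. \textbf{173} (2011), 1121--1139.

\bibitem{CFM} M. Crainic, R. L. Fernandes, and D. Mart\'inez Torres, \emph{Regular Poisson manifolds of compact types}, arXiv:1603.00064.

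\bibitem{CM} M. Crainic and I. M\u arcu\c t, \emph{A normal form theorem around symplectic leaves}, J. Differential Geom. \textbf{92} (2012), 417--461.

\bibitem{Da} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{D} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. \textbf{58} (2001), 467--500.

\bibitem{GL} M. Gualtieri and S. Li, \emph{Symplectic groupoids of log symplectic manifolds}, Int. Math. Res. Not. (2014), 3022--3074.

\bibitem{H} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{MT} D. Mart\'inez Torres, \emph{A Poisson manifold of strong compact type}, arXiv:1312.7267.

\bibitem{N} V. Nistor, \emph{Groupoids and the integration of Lie algebroids}, J. Math. Soc. Japan \textbf{52} (2000), 847--868; arXiv:math/0004084.

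\bibitem{Y} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
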